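\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\df}{\mathrm{df}}
\DeclareMathOperator{\spn}{span}

\title{Multiplications save additions in the computation of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that over every infinite field, nonlinear operations can reduce the number of additions needed to compute a set of \emph{linear} forms. There are $K$ linear forms in five variables that an arithmetic circuit computes exactly with $(1+o(1))K$ additions, while every linear circuit for them has at least $(3/2-o(1))K$ additions. So the customary restriction to linear circuits loses generality when additions are counted.

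The circuit has a single division gate. A second family gives a constant factor gap with no divisions at all. Over $\R$ and $\C$, we also get a gap of $5/4-o(1)$ when every operation is counted, including multiplications by constants. As far as we know, no gap of any size was known in these settings.
\end{abstract}

\section{Introduction}

An arithmetic circuit over a field $\F$ starts from variables and constants and applies gates of fan-in two labeled $+$, $-$, $\times$ or $\div$. Each gate computes a rational function, and division by the zero function is not allowed. This paper concerns circuits that compute a set $S$ of linear forms, and the number of additions they need. Subtractions count as additions throughout.

A circuit is \emph{linear} if it has no divisions and every product gate has a constant as one of its inputs. We write $L^+(S)$, $L^+_{\df}(S)$ and $L^+_{\lin}(S)$ for the least number of additions in a general, a division-free and a linear circuit for $S$, respectively. The first of these is the classical \emph{additive complexity} \cite{BM75,BC76,BCS97}. Clearly
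\[
L^+(S)\le L^+_{\df}(S)\le L^+_{\lin}(S).
\]
Lower bounds on the number of additions for linear maps, such as those in \cite{Mor73,Pan83,KS21}, are typically proved for linear circuits.

The usual reason for this restriction is an argument that goes back to Strassen \cite{Str73}; see also \cite[Chapter 13]{BCS97}. Over an infinite field, choose a point $p$ at which all gates are defined, and replace every gate by its differential at $p$. The outputs do not change. A product $fg$ becomes $g(p)\,df+f(p)\,dg$, and a quotient is treated similarly. It follows that linear circuits are optimal if multiplications by constants are free and all other gates are counted. If every gate is counted, they are optimal up to a factor of $3$.

This argument spends a new addition on every nonlinear gate, so it does not compare $L^+$ with $L^+_{\lin}$. That leaves the following basic question.

\begin{question}\label{q:main}
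Over an infinite field, can a general arithmetic circuit compute a set of linear forms with fewer additions than every linear circuit?
\end{question}

We know of no earlier example in which even one addition is saved. Before stating our answer, we recall some related situations where a product does the work of a sum.

\subsection{Products in place of sums}

\paragraph*{Inner products.}
Winograd \cite{Win68} used the identity
\begin{equation}\label{eq:winograd}
(x+a)(y+b)=bx+ay+xy+ab
\end{equation}
to halve the number of \emph{multiplications} in matrix multiplication. The unwanted terms $xy$ and $ab$ are computed once and reused. Our circuits use the same identity, but they also reuse the sums $x+a$ and $y+b$.

\paragraph*{Boolean circuits.}
The Boolean counterpart of Question~\ref{q:main} asks whether AND gates can help to compute a linear map over $\F_2$; see \cite{JS13} for background. A recent preprint \cite{NG26} shows that they can, and it is the closest earlier work that we know. Its circuit multiplies two parities and cancels precomputed cross terms through additions that have to be made anyway. We borrow this way of hiding the cancellation. The Boolean construction uses $x^2=x$, which is not available for formal identities. Both our forms and our lower bounds are different.

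\paragraph*{Approximate computation.}
If outputs only have to be correct in the limit, a large gap is easy to get. For nonnegative integers $a_{ij}$,
\[
\varepsilon^{-1}\Big(\prod_{j=1}^n(1+\varepsilon x_j)^{a_{ij}}-1\Big)=\sum_{j=1}^n a_{ij}x_j+O(\varepsilon).
\]
This is the degree one case of the technique of Kumar \cite{Kum20}, which builds on a construction of Ben-Or (see \cite{NW97}). It approximates $n$ forms with $2n$ additions. In characteristic zero, a dimension count shows that linear circuits need $n(n-1)$ additions for some such matrices (see \cite{KS21}). For exact computation the terms of higher order must be removed, and the difficulty is to remove them without giving back the additions that were saved.

\subsection{Results}

Our main theorem answers Question~\ref{q:main} affirmatively.

\begin{theorem}[Saving additions]\label{thm:main}
Let $\F$ be an infinite field. For every sufficiently large $K$ there is a set $S$ of $K$ linear forms in five variables over $\F$ such that
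\[
L^+(S)\le\Big(1+O\Big(\frac1{\log K}\Big)\Big)K
\qquad\text{and}\qquad
L^+_{\lin}(S)\ge\Big(\frac32-\frac{2\log\log K}{\log K}\Big)K .
\]
The upper bound is attained with one division gate. In characteristic zero, the coefficients can be taken to be positive integers at most $K^3$.
\end{theorem}

Every output needs an addition of its own, so the upper bound is asymptotically optimal. The division only serves to keep the forms homogeneous: setting one variable to $1$ gives affine forms with the same gap and a division-free circuit. For homogeneous forms, we avoid the division by using more variables, and we obtain a smaller constant.

\begin{theorem}[Saving additions without divisions]\label{thm:df}
Let $\F$ be an infinite field. For every sufficiently large $n$ there is a set $S$ of $K=\lceil n^2\log n\rceil$ linear forms in $n^2+2n$ variables over $\F$ such that
\[
L^+_{\df}(S)\le K+4n^2=(1+o(1))K
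\qquad\text{and}\qquad
L^+_{\lin}(S)\ge 1.01\,K .
\]
\end{theorem}

Our last theorem shows that the factor $3$ in Strassen's argument cannot be lowered to $1$. Let $L(S)$ and $L_{\lin}(S)$ be the least total number of gates in a general and in a linear circuit for $S$, where multiplications by constants count as gates.

\begin{theorem}[Saving arithmetic operations]\label{thm:total}
Over $\R$ and over $\C$, there are sets $S$ of $K$ linear forms in five variables with
\[
L(S)\le(2+o(1))K
\qquad\text{and}\qquad
L_{\lin}(S)\ge(5/2-o(1))K .
\]
\end{theorem}

The sets in all three theorems are random subsets of explicit families. The upper bounds are short, and most of the work is in the lower bounds. For Theorem~\ref{thm:main}, one nonlinear addition combines three precomputed values chosen independently from three tables, and we show that a linear circuit cannot encode that many choices with one addition. Here the constant in the counting argument matters. For Theorem~\ref{thm:df}, we combine counting with a bound from the theory of two-query locally decodable codes.

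\section{Preliminaries}

\begin{itemize}
\item The field $\F$ is infinite, and $\Fbar$ is its algebraic closure.
\item Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$.
\item A linear form has no constant term. We identify it with its vector of coefficients.
\item \emph{Almost all} members of a finite family means a fraction $1-o(1)$ of them.
\item The \emph{zero pattern} of a list of polynomials at a point records which of them vanish there.
\end{itemize}

\begin{theorem}[B\'ezout inequality, Heintz \cite{Hei83}]\label{thm:bezout}
Let $Y$ be an irreducible affine variety over $\Fbar$, and let $f_1,\dots,f_e$ be polynomials of degree at most $d$, where $d\ge1$. The degrees of the irreducible components of $Y\cap\{f_1=\dots=f_e=0\}$ sum to at most $d^e\deg Y$.
\end{theorem}

\begin{theorem}[R\'onyai, Babai and Ganapathy \cite{RBG01}]\label{thm:rbg}
Over any field, a list of $P$ polynomials of degree at most $d$ in $s$ variables has at most $\binom{Pd+s}{s}$ zero patterns.
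\end{theorem}

\section{Proofs and technical details}

We begin with a normal form. A \emph{chain} for a set $S$ is a sequence of nonzero linear forms with the following properties.
\begin{itemize}
\item The members of the sequence and the variables are pairwise non-proportional.
\item Each member equals $\alpha g+\beta g'$, where $\alpha,\beta\ne0$ and its two \emph{operands} $g\ne g'$ are variables or earlier members.
\item Every form in $S$ is a member.
\end{itemize}
The members in $S$ are the \emph{outputs}, and the others are \emph{auxiliary}. Auxiliary members may be rescaled freely.

\begin{lemma}[Chains]\label{lem:chain}
Let $S$ consist of $K$ pairwise non-proportional nonzero linear forms, none proportional to a variable. Then $S$ has a chain with at most $L^+_{\lin}(S)-K$ auxiliary members.
\end{lemma}

\begin{proof}
Take an optimal linear circuit and replace the value of each gate by its homogeneous linear part. Go through the additions in order. Keep the result of an addition if it is nonzero and is proportional neither to a variable nor to a form kept earlier. By induction, the value of every gate is a multiple of a variable or of a kept form. So every kept form has two operands as required, and every form in $S$ is proportional to a kept form. Rescale the latter to equal the forms in $S$.
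\end{proof}

The next lemma is a standard consequence of the B\'ezout inequality.

\begin{lemma}[Grid points]\label{lem:grid}
Let $X$ be a Zariski-open subset of the common zero set, over $\Fbar$, of $e$ polynomials of degree at most $3$. Suppose $\dim X\le D$. Let $\pi$ be the projection onto $t$ of the coordinates, and let $C\subseteq\F$ be finite and nonempty. Then $|\pi(X)\cap C^t|\le 3^e|C|^D$.
\end{lemma}

\begin{proof}
Every component of the zero set that meets $X$ has dimension at most $D$, and the degrees of the components sum to at most $3^e$. So it suffices to prove that
\[
|\pi(Y)\cap C^t|\le \deg Y\cdot|C|^{\dim Y}
\]
for irreducible $Y$. This is clear if $\pi$ is constant on $Y$. Otherwise one of the $t$ coordinates is nonconstant on $Y$. For each $c\in C$, setting this coordinate to $c$ cuts $Y$ into components of dimension $\dim Y-1$ and total degree at most $\deg Y$. Induction on the dimension finishes the proof.
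\end{proof}

The third lemma is a form of the lower bound for two-query linear locally decodable codes, due to Goldreich, Karloff, Schulman and Trevisan \cite{GKST06} and to Dvir and Shpilka \cite{DS07}. We include a proof of the version we need.

\begin{lemma}[Small covers]\label{lem:cover}
Let $\cQ$ be a set of at most $M$ linear forms. Let $t_1,\dots,t_d$ be some of the variables, and let $\pi$ delete from a form all terms in the other variables. There are sets $T_1,\dots,T_d\subseteq\cQ$ with
\[
\sum_i|T_i|\le(\log M+2)\,|\cQ|
\]
such that whenever distinct $g,g'\in\cQ$ satisfy $t_i\in\spn(\pi g,\pi g')$, at least one of $g,g'$ lies in $T_i$.
\end{lemma}

\begin{proof}
Let $q=|\cQ|$, which we may assume is positive. Let $E_i$ be a maximal family of disjoint pairs $\{g,g'\}$ with $t_i\in\spn(\pi g,\pi g')$, and let $T_i$ be the union of these pairs. By maximality, $T_i$ has the covering property. It remains to show that $\sum_i|E_i|\le q+\frac12q\log q$.

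Scale each nonzero vector $\pi g$ so that its first nonzero coordinate is $1$, and call that coordinate its leading position. Summed over all $i$, at most $q$ pairs of $E_i$ contain a vector with leading position $i$. Any other pair in $E_i$ gives $t_i=\alpha\,\pi g+\beta\,\pi g'$ with both summands nonzero. Its two vectors are proportional outside coordinate $i$, so they have the same leading position and $\alpha=-\beta$. Hence they differ in coordinate $i$ and nowhere else.

We show by induction on $q$ that there are at most $\frac12q\log q$ pairs of this second kind. There are none if all the vectors are equal. Otherwise, choose a coordinate $i$ and a value that some but not all vectors take there. This splits $\cQ$ into nonempty parts of sizes $q_1$ and $q_2$. All pairs that cross the split belong to $E_i$, so there are at most $\min(q_1,q_2)$ of them. The claim follows from
\[
\tfrac12q_1\log q_1+\tfrac12q_2\log q_2+\min(q_1,q_2)\le\tfrac12q\log q .\qedhere
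\]
\end{proof}

\paragraph{Five variables.}
In the variables $u,v,x,y,z$, define
\[
\ell(a,b,c)=u+cv+bx+ay+(ab+c^3)z .
\]
We call $(a,b,c)$ the \emph{triple} of this form. Write $(U,V,X,Y,Z)$ for the coefficients of a general form, and put
\[
F=U^2Z-UXY-V^3 .
\]
The forms $\ell(a,b,c)$ are exactly those with $U=1$ and $F=0$.

Let $m=\lceil K/\log K\rceil$, and fix a set $C\subseteq\F\setminus\{0\}$ of size $m$. For $T\subseteq C^3$, let $\ell(T)$ be the set of forms with triples in $T$.

To count the sets $T$ that have short chains, we separate the discrete choices in a chain from the continuous ones. A \emph{template} consists of $k=K+s$ steps, numbered $1,\dots,k$. Of these, $K$ are output steps and $s$ are auxiliary steps. Each step has a type and an ordered list of pointers to variables or to other steps. The pointers form no cycle, but they need not respect the numbering. A \emph{realization} assigns a linear form over $\Fbar$ to each step, subject to the rule for its type.
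\begin{itemize}
\item A \emph{combination} step is auxiliary and has two pointers, to forms $g$ and $g'$. Its value is $g+\lambda g'$ for some $\lambda\in\Fbar$.
\item A \emph{free} step is auxiliary and has no pointers. Its value is $\ell(a,b,c)$ for some triple in $\Fbar^3$.
\item A \emph{secant} step is an output step and has two pointers, to forms $g$ and $g'$. These must be linearly independent, and $F$ must not vanish identically on their span. The value is a form $\ell(a,b,c)$ in that span.
\item A \emph{slide} step is an output step and has one pointer, to a free or output step with value $\ell(a,b,c)$. There are two types of slide. The value is $\ell(a',b,c)$ for the first and $\ell(a,b',c)$ for the second, with $a'$ or $b'$ arbitrary.
\end{itemize}
The \emph{label} of a realization is the list of the triples at its output steps.

\begin{lemma}[From chains to templates]\label{lem:template}
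Let $T\subseteq C^3$ have size $K$, and suppose that $\ell(T)$ has a chain with $s_0$ auxiliary members. Then some template with at most $s_0$ auxiliary steps has a realization whose label lists $T$. Moreover, every step of the template can be reached from an output step by following pointers.
\end{lemma}

\begin{proof}
Consider an output $\ell(a,b,c)$ with operands $g,g'$. If $F$ does not vanish identically on $\spn(g,g')$, make this output a secant step.

Otherwise, the forms in $\spn(g,g')$ with $U=1$ make up an affine line on which $F=0$. Let $(0,c_1,b_1,a_1,z_1)$ be the direction of this line. Then, identically in $t$,
\[
ab+c^3+tz_1=(a+ta_1)(b+tb_1)+(c+tc_1)^3 .
\]
The coefficient of $t^3$ gives $c_1=0$, and the coefficient of $t^2$ then gives $a_1b_1=0$. So $c$ and one of $a,b$ are constant along the line.

One of the operands, say $g$, has $U\ne0$, and is therefore proportional to a form on this line. Since $c\ne0$, it is not a variable. If $g$ is auxiliary, rescale it to have $U=1$ and make it a free step. Whether $g$ is auxiliary or an output, make $\ell(a,b,c)$ a slide step that points to $g$.

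Make all remaining auxiliary members combination steps. Rescale them, in the order of the chain, so that the first operand has coefficient $1$. All pointers go backwards in the chain, so they form no cycle. Finally, delete the steps that cannot be reached from an output.
\end{proof}

\begin{lemma}[Counting short chains]\label{lem:count}
Let $s_0\le K$. The number of sets $T\subseteq C^3$ of size $K$ for which $\ell(T)$ has a chain with at most $s_0$ auxiliary members is at most $2^{O(K)}K^{K+2s_0}$.
\end{lemma}

\begin{proof}
Fix $s\le s_0$ and a template with $k=K+s$ steps. Describe a realization by the five coefficients of each value, the scalar $\lambda$ of each combination step, and the two scalars that express each secant step in terms of $g$ and $g'$. Each step imposes at most seven equations of degree at most $3$. The two conditions on $g,g'$ at a secant step are Zariski-open. So the realizations form an open subset of the zero set of at most $7k$ such polynomials.

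We bound the dimension of this set by adding the steps one at a time, each after the steps it points to. Once the earlier steps are fixed, the choices for the new step have dimension at most that given below.
\begin{center}
\begin{tabular}{lccc}
type & pointers & dimension & sum\\ \hline
combination & $2$ & $1$ & $3$\\
free & $0$ & $3$ & $3$\\
secant & $2$ & $0$ & $2$\\
slide & $1$ & $1$ & $2$
\end{tabular}
\end{center}
For a secant step, $F$ restricts to a nonzero binary cubic on $\spn(g,g')$. So there are at most three possible values, and each determines its two scalars. The other rows are immediate.

Let $P$ be the total number of pointers and $D$ the sum of these dimensions. By the table, $P+D=3s+2K$. By Lemma~\ref{lem:grid}, the template has at most $3^{7k}m^D$ labels with all entries in $C$. There are at most $5^k$ ways to choose the types, and then at most $(k+5)^P$ ways to choose the pointers. Since $m\le k+5$, the number of pairs consisting of a template and such a label is at most
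\[
5^k\,3^{7k}\,(k+5)^{3s+2K}.
\]

Now take the pair that Lemma~\ref{lem:template} gives for a set $T$, and suppose it has $k$ steps. Its $k!$ renumberings are all different. Indeed, a renumbering that preserves the pair fixes every output step, because their triples are distinct. It then fixes every step reachable through the ordered pointers, which is every step.

Each pair determines $T$. Using $k!\ge(k/e)^k$ and $K\le k\le2K$, the number of sets $T$ that arise with this value of $s$ is at most
\[
\frac{5^k\,3^{7k}\,(k+5)^{3s+2K}}{k!}\le2^{O(K)}K^{K+2s}.
\]
Summing over $s\le s_0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The homogeneous version of \eqref{eq:winograd} gives
\begin{equation}\label{eq:main}
\ell(a,b,c)=(x+az)\cdot\Big(\frac yz+b\Big)+\Big(u+cv+c^3z-x\cdot\frac yz\Big).
\end{equation}
Compute $y/z$ once. Then compute the three expressions in parentheses for all $a$, all $b$ and all $c$ in $C$, using $5m$ additions in total. After this, each form costs one multiplication and one addition. Hence $L^+(\ell(T))\le K+5m$ for every $T\subseteq C^3$ of size $K$.

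For the lower bound, put $\delta=2\log\log K/\log K$. By Lemmas~\ref{lem:chain} and~\ref{lem:count}, the number of sets $T$ with $L^+_{\lin}(\ell(T))<(3/2-\delta)K$ is at most
\[
2^{O(K)}K^{2K-2\delta K}=2^{O(K)}K^{2K}(\log K)^{-4K}.
\]
The total number of sets is
\[
\binom{m^3}{K}\ge\Big(\frac{m^3}{K}\Big)^K\ge K^{2K}(\log K)^{-3K}.
\]
The ratio of these quantities tends to $0$. So $S=\ell(T)$ satisfies both bounds for almost all $T$. In characteristic zero, take $C=[m]$.
\end{proof}

Setting $z=1$ in \eqref{eq:main} removes the division. The lower bound still applies to the resulting affine forms, because homogenizing each gate of a linear circuit with $z$ does not increase the number of additions.

\paragraph{Removing the division.}
We now use variables $x_i,y_j,w_{ij}$ for $i,j\in[n]$, and a set $C\subseteq\F\setminus\{0\}$ of size $n$. Let $\Omega$ be the set of the $n^3$ forms
\[
\mu(i,j,c)=w_{ij}+c^{-1}x_i+c\,y_j\qquad(i,j\in[n],\ c\in C).
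\]
We call $(i,j)$ the \emph{block} of this form.

Any three distinct forms in $\Omega$ are linearly independent. Within a single block this follows from a Vandermonde determinant. Otherwise one of the three is alone in its block. Its variable $w_{ij}$ excludes it from any relation, and the other two are not proportional.

Say that a set $\cP$ of linear forms \emph{reaches} a form if that form lies in the span of at most two members of $\cP$.

\begin{lemma}[Few forms are reached]\label{lem:reach}
A set $\cP$ of at most $M$ linear forms reaches at most $20\Lambda^2M\sqrt n$ forms of $\Omega$, where $\Lambda=\log M+2$.
\end{lemma}

\begin{proof}
Let $\pi_w,\pi_x,\pi_y$ keep only the terms in the variables $w_{ij}$, $x_i$ and $y_j$, respectively. Lemma~\ref{lem:cover}, applied to $\cP$ and $\pi_w$, gives sets $T_{ij}$ of total size at most $\Lambda M$.

At most $M$ forms of $\Omega$ are proportional to a member of $\cP$. We set these aside. For every other form $\mu=\mu(i,j,c)$ that is reached, fix one representation
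\[
\mu=\alpha g+\beta h,\qquad \alpha,\beta\ne0,
\]
with distinct $g,h\in\cP$. Since $\pi_w\mu=w_{ij}$, we may assume that $g\in T_{ij}$. If $h\notin T_{ij}$, call $h$ a \emph{leaf} of the \emph{star} $(i,j,g)$. There are at most $\Lambda M$ stars. Let $R_{ij}$ consist of $T_{ij}$ and the leaves of all stars $(i,j,g)$. We will show that
\begin{equation}\label{eq:R}
\sum_{i,j}|R_{ij}|\le19\Lambda^2M .
\end{equation}

Let $h\ne h'$ be leaves of the same star $(i,j,g)$. They come from representations $\mu(i,j,c)=\alpha g+\beta h$ and $\mu(i,j,c')=\alpha'g+\beta'h'$ with $c\ne c'$. Eliminating $g$ gives
\[
\frac{\beta}{\alpha}h-\frac{\beta'}{\alpha'}h'=\frac{\mu(i,j,c)}{\alpha}-\frac{\mu(i,j,c')}{\alpha'} .
\]
Under $\pi_w$, the right side becomes $(1/\alpha-1/\alpha')w_{ij}$. Neither leaf lies in $T_{ij}$, so $\alpha=\alpha'$. The right side is therefore $\big((1/c-1/c')x_i+(c-c')y_j\big)/\alpha$. Consequently,
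\begin{equation}\label{eq:leaves}
x_i\in\spn(\pi_xh,\pi_xh')\qquad\text{and}\qquad y_j\in\spn(\pi_yh,\pi_yh').
\end{equation}

Next we define sets $\cP=\cP_0\supseteq\cP_1\supseteq\cdots$. Given $\cP_t$, apply Lemma~\ref{lem:cover} to it with $\pi_x$ and with $\pi_y$. This gives subsets $X_i^t$ and $Y_j^t$ of $\cP_t$, and each of the two families has total size at most $\Lambda|\cP_t|$. Let $\cP_{t+1}$ consist of the forms that lie in more than $4\Lambda$ of the sets $X_i^t$ or in more than $4\Lambda$ of the sets $Y_j^t$. Then $|\cP_{t+1}|\le|\cP_t|/2$, so at most $\Lambda$ of the sets $\cP_t$ are nonempty. The \emph{level} of $h\in\cP$ is the largest $t$ with $h\in\cP_t$.

Call a leaf of the star $(i,j,g)$ \emph{exceptional} for that star if it does not lie in $X_i^t\cap Y_j^t$, where $t$ is its level. By \eqref{eq:leaves}, at most one leaf of the star in $\cP_t$ lies outside $X_i^t$, and at most one lies outside $Y_j^t$. So each star has at most $2\Lambda$ exceptional leaves. Together they contribute at most $2\Lambda^2M$ to the sum in \eqref{eq:R}.

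On the other hand, a form of level $t$ lies in $X_i^t\cap Y_j^t$ for at most $16\Lambda^2$ blocks $(i,j)$. So the other leaves contribute at most $16\Lambda^2M$. The sets $T_{ij}$ contribute at most $\Lambda M$, which proves \eqref{eq:R}.

Every reached form of block $(i,j)$ that was not set aside lies in the span of two members of $R_{ij}$. Each such span contains at most two forms of $\Omega$. The number of these forms is therefore at most
\[
\min\big(n,|R_{ij}|^2\big)\le\sqrt n\,|R_{ij}| .
\]
Sum over the blocks and add the forms that were set aside.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:df}]
By \eqref{eq:winograd},
\[
\mu(i,j,c)=(x_i+c)\cdot(y_j+c^{-1})+(w_{ij}-x_iy_j-1).
\]
All the expressions in parentheses can be computed with $4n^2$ additions in total. Hence $L^+_{\df}(S)\le K+4n^2$ for every $S\subseteq\Omega$ of size $K$.

Call such a set $S$ \emph{easy} if it has a chain with $s\le K/100$ auxiliary members. By Lemma~\ref{lem:chain}, it suffices to show that almost all $S$ are not easy. Put $r=\lceil0.48K\rceil$.

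Take an easy set and such a chain. Each output has at most one output among its operands, since any three forms in $\Omega$ are independent. These dependencies form a forest. Color it with two colors, and take a color class with at least $K/2$ outputs. Remove from this class the at most $2s$ outputs that are operands of auxiliary members. At least $r$ outputs remain. Let $S_2$ consist of exactly $r$ of them, and put $S_1=S\setminus S_2$.

Let $\cP$ consist of the variables, the forms in $S_1$ and the auxiliary members. Then $|\cP|\le2K$ for large $n$. Both operands of every auxiliary member, and of every form in $S_2$, lie in $\cP$. In particular, $\cP$ reaches all of $S_2$.

We now count the possibilities for a given $s$. There are $\binom{n^3}{K-r}$ choices for $S_1$. There are then at most $(2K)^{2s}=n^{(4+o(1))s}$ choices for the operands of the auxiliary members. After rescaling, these members have the form $g+\lambda g'$. So their coefficients are fixed polynomials of degree at most $s$ in $s$ scalars $\lambda_1,\dots,\lambda_s$.

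Whether $\mu\in\Omega$ lies in $\spn(g,g')$ is determined by the zero pattern of the minors of the matrix with rows $g,g',\mu$. This matrix has $O(n^6)$ minors, each of degree at most $2s$ in the scalars. Over all $\mu\in\Omega$ and $g,g'\in\cP$, we get $n^{13+o(1)}$ polynomials. By Theorem~\ref{thm:rbg}, there are at most $n^{(13+o(1))s}$ possibilities for the set of forms in $\Omega$ that $\cP$ reaches. By Lemma~\ref{lem:reach}, each of these sets has at most $\rho n^3$ members, where $\rho=n^{-1/2+o(1)}$.

For large $n$, the number of ways to choose $S_2$ inside one such set is at most
\[
\binom{\lfloor\rho n^3\rfloor}{r}\le(2\rho)^r\binom{n^3-K+r}{r}.
\]
Also,
\[
\binom{n^3}{K-r}\binom{n^3-K+r}{r}=\binom{n^3}{K}\binom Kr\le2^K\binom{n^3}{K}.
\]
So the fraction of sets that are easy is at most
\[
\sum_{s\le K/100}2^K(2\rho)^r\,n^{(17+o(1))s}\le n^{(-0.24+0.17+o(1))K},
\]
which tends to $0$.
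\end{proof}

\paragraph{Counting all operations.}
We return to the forms $\ell(a,b,c)$, with $m=\lceil K/\log K\rceil$.

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Let $C$ consist of $m$ real numbers that are algebraically independent over $\Q$. Let $T$ be a uniformly random subset of $C^3$ of size $K$, and put $S=\ell(T)$. The circuit from \eqref{eq:main} has $2K+O(m)$ gates. By the proof of Theorem~\ref{thm:main}, with probability $1-o(1)$ every linear circuit for $S$ has at least $(3/2-o(1))K$ additions.

The expected number of pairs of triples in $T$ with the same product $ab$ is $O(K^2/m^2)=O(\log^2K)$. So with probability $1-o(1)$ there are $K-o(K)$ triples in $T$ whose products $ab$ are distinct. For these triples, the coefficients $ab+c^3$ of $z$ are linearly independent over $\Q$. Hence the $\Q$-span of $S$ has dimension $K-o(K)$.

In a linear circuit, the linear part of every gate is an integer combination of the five variables and the linear parts of the product gates. So a linear circuit for $S$ has at least $K-o(K)$ product gates. Together with its additions, it has at least $(5/2-o(1))K$ gates.
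\end{proof}

\section{Open problems}

Our results show that the gap exists, but they do not determine how large it can be.
\begin{itemize}
\item Is the ratio $L^+_{\lin}(S)/L^+(S)$ bounded by an absolute constant? In characteristic zero it is unbounded if the general circuit may approximate its outputs.
\item The identity $\ell(a,b,c)=b(x+az)+ay+(u+cv+c^3z)$ gives linear circuits with $(2+o(1))K$ additions for the sets in Theorem~\ref{thm:main}. Is this optimal for almost all $T$? The same can be asked for the sets in Theorem~\ref{thm:df}, where we have not tried to optimize the constant.
\item Is there an explicit family with a constant factor gap? In particular, do nonlinear operations save additions in the discrete Fourier transform?
\end{itemize}

\end{document}
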